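\documentclass[11pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Homogeneity criteria for quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

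\begin{abstract}
We prove that every grading of a complete Jacobian algebra by an abelian group is induced by a sum of homogeneous potentials in disjoint sets of arrows, and we obtain an analogous statement for actions of linearly reductive groups. The algebra need not be finite-dimensional or Calabi--Yau. Over an algebraically closed field of characteristic zero, it follows that a potential is right equivalent to a weighted homogeneous one if and only if its Jacobian algebra has a positive grading. The main step is a splitting theorem: a complete quiver algebra is a free product as soon as its bimodule of differentials is a direct sum.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

A \emph{potential} on a finite quiver $Q$ is a possibly infinite linear combination $W$ of oriented cycles. Its \emph{Jacobian algebra} $J(Q,W)$ is the quotient of the complete path algebra by the cyclic derivatives of $W$. Since the papers of Ginzburg \cite{Gi} and of Derksen, Weyman and Zelevinsky \cite{DWZ}, these algebras have become the standard local models in three-dimensional Calabi--Yau geometry and in the categorification of cluster algebras.

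Many constructions require the potential to be compatible with some extra structure. The cuts of Herschend and Iyama \cite{HI} and the graded mutations of Amiot and Oppermann \cite{AO} start from a homogeneous potential, and Le Meur's description of skew group algebras \cite{LM} starts from an invariant one. Such a structure always descends to the Jacobian algebra. The converse problem is harder, because an algebra has many potentials and does not single out any of them: \emph{does a grading, or a group of symmetries, of a Jacobian algebra come from a potential?}

The commutative version of this question is classical. By a theorem of Saito \cite{Sa}, an isolated hypersurface singularity is weighted homogeneous exactly when its equation belongs to its Jacobian ideal. Xu and Yau \cite{XY} characterized the same property by the existence of a grading on the moduli algebra. For non-isolated singularities, Epure and Schulze \cite{ES} showed that a power series with monomial extended Jacobian ideal is right equivalent to a sum of monomials in disjoint sets of variables.

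For quivers, answers are known in two special situations. The first is that of Calabi--Yau algebras. Bocklandt \cite{Bo} proved that a $3$-Calabi--Yau algebra graded by path length has a homogeneous potential, and for $N$-Koszul regular algebras the graded automorphisms rescale the superpotential (see \cite{BSW} and \cite{MS}). These arguments recover the potential from the last term of a minimal bimodule resolution. A general Jacobian algebra has no finite resolution, so they do not apply to it.

The second is the finite-dimensional case. Hua and Zhou \cite{HZ1} proved a noncommutative Saito theorem for quivers with one vertex: if $J(Q,W)$ is finite-dimensional, then $W$ is right equivalent to a weighted homogeneous potential if and only if its class in $HH_0(J(Q,W))$ vanishes. A positive grading forces this vanishing, so their theorem settles the problem for positive gradings of these algebras. In infinite dimension the class carries little information. For instance, it is zero whenever $W$ is linear in one of the arrows.

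In this paper we solve the problem for all Jacobian algebras. We allow any finite quiver, any abelian grading group and, in the first theorem, any base field.

\begin{thm*}[see Theorem \ref{thm:grading}]
Let $\Lambda$ be a Jacobian algebra graded by an abelian group. Then, as a graded algebra, $\Lambda$ is the Jacobian algebra of a sum $W_1+\dots+W_r$ of homogeneous potentials involving pairwise disjoint sets of arrows. If $\Lambda$ is not a free product, one homogeneous potential suffices.
\end{thm*}

The sum cannot be avoided, as the algebra $\bK\langle\langle x,y\rangle\rangle/(x^2,y^3)$ with its length grading shows. We then turn to group actions, over an algebraically closed field.

\begin{thm*}[see Theorem \ref{thm:action}]
Let a linearly reductive group $G$ act on a Jacobian algebra $\Lambda$. Then $\Lambda$ is equivariantly isomorphic to the Jacobian algebra of a sum $U_1+\dots+U_r$ such that $G$ permutes the lines $\bK U_i$. If $\Lambda$ is not a free product, the potential can be chosen semi-invariant.
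\end{thm*}

In these two statements the potential is allowed to change. For positive gradings we can keep the given one.

\begin{thm*}[see Theorem \ref{thm:saito}]
Let $W$ be a potential over an algebraically closed field of characteristic zero. The following are equivalent:
\begin{enumerate}
\item $W$ is right equivalent to a weighted homogeneous potential;
\item $J(Q,W)$ has a positive grading;
\item $J(Q,W)$ has an Euler derivation.
\end{enumerate}
\end{thm*}

The proofs rest on the following observation. If the Jacobian ideal $I$ is homogeneous, then the cyclic derivatives of each homogeneous component of $W$ lie in $I$. By the symmetry of the Hessian, any potential with this property defines an endomorphism of the bimodule of differentials of $\Lambda$. If the ring of these endomorphisms is local, one of the components already has Jacobian ideal $I$. Otherwise the ring contains a non-trivial idempotent, and we show that this splits $\Lambda$ as a free product (Theorem \ref{thm:split}). For homogeneous commutative polynomials, a dichotomy of this kind goes back to Harrison's center of a form \cite{Ha}; see also \cite{Wa}.

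\

Section 1 fixes our conventions on complete path algebras and their differentials. Section 2 contains the splitting theorem, which is valid for arbitrary relations. In Section 3 we describe all the potentials with a given Jacobian ideal and deduce the first two theorems. Section 4 treats right equivalence by means of Euler derivations. In Section 5 we specialize to relations of constant length, to monomial algebras and to cuts, and we obtain a formality criterion.

\subsection*{Future directions}

Our argument grades a ring of bimodule endomorphisms, and for this the grading group must be abelian. Gradings by arbitrary groups correspond to Galois coverings, and it would be useful to know what becomes of Theorem \ref{thm:grading} for them. Also, when a grading is not positive, we do not know whether the given potential is always right equivalent to a sum of homogeneous potentials in disjoint sets of arrows.

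\section{Recollections on path algebras and potentials}

This section sets up the language of the paper. We refer to \cite{DWZ} for the basic theory of potentials.

\subsection{Notations and conventions}

Let $\bK$ be a field, and let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$. Loops and $2$-cycles are allowed. We put $l=\bK^{Q_0}$ and denote by $V$ the $l$-bimodule spanned by the arrows. Paths are composed from left to right. The complete path algebra is
\[ F=\prod_{n\geq 0}V^{\otimes_l n}, \]
and $\fm$ is the ideal generated by $V$. The \emph{order} of an element is the least length of a path occurring in it.

All our vector spaces are inverse limits of finite-dimensional ones. Maps are continuous, and ideals and sub-bimodules are closed. In this setting images and finite sums of closed subspaces are closed, and closed subspaces of finite codimension are open. Automorphisms and derivations are $l$-linear and preserve $\fm$, unless we say otherwise.

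For a bimodule $M$ we write $M^+=\fm M+M\fm$. We use Nakayama's lemma in the following form: if $M$ and $M'$ are sub-bimodules of a finitely generated bimodule and $M\subset M'+M^+$, then $M\subset M'$.

We consider algebras $\Lambda=F/I$ with $I\subset\fm^2$. The space of \emph{minimal relations} is
\[ R=I/I^+. \]
By a \emph{presentation} of $\Lambda$ we mean any surjection of $l$-algebras $F\to\Lambda$ with kernel in $\fm^2$. Two presentations differ by an automorphism of $F$, obtained by lifting the images of the arrows.

\begin{defi}
Let $\Gamma$ be an abelian group. A \emph{$\Gamma$-grading} of $\Lambda$ is a compatible family of $\Gamma$-gradings of the algebras $\Lambda/\fm^n$, in which $l$ has degree $0$ and the image of $\fm$ is a graded ideal. A $\bQ$-grading is \emph{positive} if $\fm/\fm^2$ is concentrated in positive degrees.
\end{defi}

Given a grading, we can lift a homogeneous basis of $\fm/\fm^2$, adapted to the vertices, to homogeneous elements. This gives a \emph{graded presentation}: each arrow has a degree in $\Gamma$, and $I$ contains the homogeneous components of its elements. The ungraded situation is the case $\Gamma=0$.

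\subsection{Potentials}

A \emph{potential} is a possibly infinite linear combination of cycles of length at least $3$, taken up to rotation. The cyclic derivative of a cycle $c$ with respect to an arrow $a$ is $\partial_ac=\sum_{c=uav}vu$. The \emph{Jacobian ideal} $(\partial W)$ is generated by the elements $\partial_aW$, and $J(Q,W)=F/(\partial W)$.

Two potentials are \emph{right equivalent} if an automorphism $\varphi$ of $F$ takes one to the other. The chain rule gives
\begin{equation}\label{eq:chain}
(\partial\varphi(W))=\varphi\big((\partial W)\big),
\end{equation}
see \cite[Proposition 3.7]{DWZ}. Hence the kernel of any presentation of $J(Q,W)$ is the Jacobian ideal of a potential right equivalent to $W$. We will change presentation freely, and keep the letter $W$ for the transformed potential.

A derivation $\theta$ acts on potentials by $\theta(W)=\sum_b\theta(b)\,\partial_bW$. When we differentiate this expression with respect to $a$, the occurrences of $a$ inside $\theta(b)$ contribute elements of $(\partial W)$. The other occurrences add up to $\theta(\partial_aW)$. Thus
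\begin{equation}\label{eq:infchain}
\partial_a\theta(W)\equiv\theta(\partial_aW)\mod(\partial W).
\end{equation}

\subsection{Differentials}

The bimodule of differentials of $F$ is
\[ \Omega=F\hot_lV\hot_lF. \]
We write $p\,dv\,q$ for $p\otimes v\otimes q$, and give $dv$ order $1$. The derivation $d\colon F\to\Omega$ extends $v\mapsto dv$. An automorphism $\varphi$ of $F$ acts on $\Omega$ by $p\,dv\,q\mapsto\varphi(p)\,d\varphi(v)\,\varphi(q)$.

Let $T$ be the closure of $I\Omega+\Omega I$, so that $\Omega/T=\Lambda\hot_lV\hot_l\Lambda$. The map $d\colon I\to\Omega/T$ is a morphism of bimodules, and we denote its image by $N$. Its cokernel $\Omega/(dI+T)$ is the bimodule of differentials of $\Lambda$.

\begin{lem}\label{lem:conormal}
If $f\in I$ and $df\in T$, then $f\in I^+$. Consequently $d$ induces an isomorphism $R\simeq N/N^+$.
\end{lem}

\begin{proof}
Let $\epsilon\colon F\to l$ be the augmentation, and define $\mu\colon\Omega\to F$ by $\mu(p\,dv\,q)=\epsilon(p)vq$. Then $\mu(df)=f$ for $f\in\fm$, while $\mu(T)\subset\fm I$. This is the first assertion. The second follows because $d(I^+)=N^+$.
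\end{proof}

\section{Idempotents and free products}

No potential appears in this section. We attach an algebra of endomorphisms to an arbitrary ideal $I\subset\fm^2$, and we prove that its idempotents decompose $F/I$. We fix a $\Gamma$-graded presentation throughout.

\subsection{Endomorphisms of the differentials}

\begin{defi}
We denote by $\cE$ the algebra of bimodule endomorphisms of $\Omega$ which preserve $dI+T$. Its image in $\End(\Omega/\Omega^+)=\End(V)$ is denoted by $\cA$.
\end{defi}

An endomorphism of $\Omega$ is determined by the images of the elements $dv$, so it is a convergent sum of homogeneous endomorphisms. Since $dI+T$ is homogeneous, the components of an element of $\cE$ belong to $\cE$. In particular $\cA$ is graded, and the map $\cE_0\to\cA_0$ between the parts of degree $0$ is surjective.

The algebra $\cE_0$ is complete, and the kernel of this map consists of endomorphisms which raise the order. Therefore idempotents of $\cA_0$ lift to $\cE_0$. For the same reason, an element of $\cE_0$ is invertible if its image in $\cA_0$ is invertible, and topologically nilpotent if its image is nilpotent.

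\subsection{The splitting theorem}

Given a decomposition of $l$-bimodules $V=V_1\oplus\dots\oplus V_r$, let $F_i\subset F$ be the complete path algebra of $V_i$. Let $\rho_i\colon F\to F_i$ be the retraction which kills $V_j$ for $j\neq i$.

\begin{defi}
The ideal $I$ \emph{splits} along $V=\bigoplus V_i$ if it is generated by ideals $I_i\subset F_i$. In that case $I_i=\rho_i(I)$, and $\Lambda$ is the completed free product over $l$ of the algebras $F_i/I_i$. We say that $\Lambda$ \emph{is a free product} if, in some presentation, the ideal splits along a decomposition with at least two non-zero summands.
\end{defi}

If $I$ splits, the projections onto the $V_i$ clearly belong to $\cA$. The next theorem is the converse.

\begin{thm}\label{thm:split}
Let $\pi\in\cA_0$ be an idempotent, with image $V_1$ and kernel $V_2$. There is a degree-preserving automorphism $\varphi$ of $F$, congruent to the identity modulo $\fm^2$, such that $\varphi(I)$ splits along $V=V_1\oplus V_2$.
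\end{thm}

Lift $\pi$ to an idempotent $e_1\in\cE_0$, and put $e_2=\id-e_1$. In general no change of coordinates turns $e_1$ into a coordinate projection. We will impose a weaker normalization, which is always possible and still sufficient. For $i=1,2$ define
\[ r_i\colon\Omega\to\fm,\qquad r_i(p\,dv\,q)=\rho_i(p)\,\big(v-\rho_i(v)\big)\,q. \]
These maps do not decrease the order, and they satisfy
\begin{equation}\label{eq:r}
r_i(p\omega q)=\rho_i(p)\,r_i(\omega)\,q,\qquad r_i(du)=u-\rho_i(u),\qquad\rho_i\circ r_i=0.
\end{equation}
For a path $u$, the middle identity is a telescoping sum.

\begin{lem}\label{lem:gauge}
There is a degree-preserving automorphism $\varphi$ of $F$, congruent to the identity modulo $\fm^2$, such that $r_i(\varphi(e_i\Omega))=0$ for $i=1,2$.
\end{lem}

\begin{proof}
If $v\in V_j$ with $j\neq i$, then $e_i\,dv$ lies in $\Omega^+$, and hence in $e_i(\Omega^+)=(e_i\Omega)^+$. By Nakayama's lemma, $e_i\Omega$ is generated by the elements $e_i\,dv$ with $v\in V_i$. For such $v$ we have $e_i\,dv\equiv dv$ modulo terms of order $\geq2$, and $r_i(dv)=0$. Thus $r_i(e_i\Omega)\subset\fm^2$.

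Assume that $r_i(e_i\Omega)\subset\fm^n$ for $i=1,2$ and some $n\geq2$. For $v\in V_i$ put $u_v=r_i(e_i\,dv)$, and let $\psi$ be the automorphism given by $\psi(v)=v-u_v$. It preserves degrees, and $\psi-\id$ raises the order by at least $n-1$. It follows that
\[ \psi(e_i\,dv)\equiv e_i\,dv-du_v \]
modulo terms of order $\geq n+1$. Using \eqref{eq:r}, we get
\[ r_i(\psi(e_i\,dv))\equiv u_v-\big(u_v-\rho_i(u_v)\big)=0\mod\fm^{n+1}. \]
The elements $\psi(e_i\,dv)$, $v\in V_i$, generate $\psi(e_i\Omega)$. Hence $r_i(\psi(e_i\Omega))\subset\fm^{n+1}$.

We now replace $e_i$ by $\psi e_i\psi^{-1}$, which has the same linear part, and repeat. The successive automorphisms tend to the identity, so their composite converges to the required $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Transport $I$, $e_1$ and $e_2$ by the automorphism of Lemma \ref{lem:gauge}. We may then assume that $r_ie_i=0$. Let $I'$ be the ideal generated by $\rho_1(I)$ and $\rho_2(I)$. We claim that $I=I'$.

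Take $f\in I$. Since $e_1\in\cE$, there is $f_1\in I$ with $df_1\equiv e_1\,df$ modulo $T$. Putting $f_2=f-f_1$, we have $df_i\in e_i\Omega+T$ for $i=1,2$. By \eqref{eq:r} we have $r_i(T)\subset I'\fm+\fm I$. Applying $r_i$ to $df_i$ therefore gives
\begin{equation}\label{eq:fi}
f_i-\rho_i(f_i)\in I'\fm+\fm I.
\end{equation}
Adding these two relations, we find $I\subset I'+I^+$, and so $I\subset I'$.

Now \eqref{eq:fi} says that $f_i\equiv\rho_i(f_i)$ modulo $(I')^+$. The composites $\rho_1\rho_2$ and $\rho_2\rho_1$ vanish on $\fm$, so both retractions preserve $I'$ and $(I')^+$. Applying $\rho_1$ to the congruence for $f_2$, we get $\rho_1(f_2)\in(I')^+$. Therefore
\[ \rho_1(f)\equiv\rho_1(f_1)\equiv f_1\mod(I')^+. \]
In the same way $\rho_2(f)\equiv f_2$. This shows that $I'\subset I+(I')^+$, and so $I'\subset I$.
\end{proof}

\begin{remark}
Theorem \ref{thm:split} is reminiscent of Lewin's characterization of free products of groups by direct sums of augmentation ideals \cite{Le}. There the factors are given in advance, whereas here they have to be constructed. Using a linear retraction to correct a transformation order by order is an idea which also appears in \cite{CPRW}.
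\end{remark}

\begin{defi}
We say that $I$ is \emph{indecomposable} if $\cA_0$ has no idempotents other than $0$ and $1$.
\end{defi}

This notion depends on the grading. In the indecomposable case, every element of the finite-dimensional algebra $\cA_0$ is invertible or nilpotent.

\begin{cor}\label{cor:factors}
Every $\Gamma$-graded algebra $\Lambda$ as above has a graded presentation in which $I$ splits along a partition of the arrows, with homogeneous and indecomposable ideals $I_i\subset F_i$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:split} and argue by induction on the number of arrows, noting that an automorphism of $F_i$ extends to $F$. At the end, choose homogeneous bases of the $V_i$ as arrows.
\end{proof}

\section{The potentials of a Jacobian algebra}

From now on $I=(\partial W)$. Our aim in this section is to find, among the potentials with Jacobian ideal $I$, one which is adapted to a given grading or group action.

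\subsection{Hessians}

\begin{defi}
We denote by $S(I)$ the vector space of potentials $U$ such that $\partial_aU\in I$ for every arrow $a$.
\end{defi}

The space $R$ is now finite-dimensional. For $U\in S(I)$ we write
\[ \phi_U=(\partial_aU\bmod I^+)_{a\in Q_1}\in R^{Q_1}. \]
By Nakayama's lemma, $(\partial U)=I$ if and only if the entries of $\phi_U$ span $R$.

Every bimodule endomorphism of $\Omega$ preserves $T$. So $\cE$ acts on $N$, and hence on $R$ by Lemma \ref{lem:conormal}. Let $\cB\subset\End(R)$ be its image, which acts on $R^{Q_1}$ entry by entry. The link with Section 2 is provided by the following lemma.

\begin{lem}\label{lem:hessian}
For each $U\in S(I)$ there is a unique $g_U\in\cB$ with $\phi_U=g_U\phi_W$. It depends linearly on $U$, and it is invertible if and only if $(\partial U)=I$.
\end{lem}

\begin{proof}
The entries of $\phi_W$ span $R$, so only the existence of $g_U$ needs an argument.

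Let $\Lambda^e=\Lambda\hot_{\bK}\Lambda^{\mathrm{op}}$ act on bimodules by $(p\otimes q)*z=pzq$. The flip $\sigma(p\otimes q)=q\otimes p$ is an anti-automorphism of $\Lambda^e$. For a matrix $M$ over $\Lambda^e$ indexed by the arrows, put $M^\dagger_{ab}=\sigma(M_{ba})$. Then $(MM')^\dagger=M'^\dagger M^\dagger$.

Define the Hessian $H^U$ by the identity
\[ d\,\partial_aU=\sum_bH^U_{ab}*db\qquad\text{in }\Omega/T. \]
Here and below, the coefficients are taken to involve only paths with the endpoints required by the formula. With this convention $H^U$ is unique. A cycle contributes $u\otimes v$ to $H^U_{ab}$ once for each way of reading it as $aubv$. Reading it as $bvau$ instead, we see that $(H^U)^\dagger=H^U$.

Since $U\in S(I)$, we can write $\partial_aU=\sum_bC_{ab}*\partial_bW$ with $C_{ab}\in F\hot_{\bK}F^{\mathrm{op}}$. Applying $d$ gives $H^U=CH^W$ over $\Lambda^e$. Applying $\dagger$ then gives
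\[ H^U=H^WC^\dagger. \]
The element $\sum_cC^\dagger_{bc}*dc$ of $\Omega$ has the same endpoints as $b$. So there is a bimodule endomorphism $g$ of $\Omega$ sending $db$ to it. By the last identity, $g(d\,\partial_aW)\equiv d\,\partial_aU$ modulo $T$ for every $a$. The elements $d\,\partial_aW$ generate $N$, so $g$ belongs to $\cE$. Its image in $\cB$ is the required $g_U$.
\end{proof}

\begin{lem}\label{lem:local}
Suppose that $I$ is non-zero, homogeneous and indecomposable. Then $\cB$ is a graded subalgebra of $\End(R)$, and $\cB_0$ is a local ring.
\end{lem}

\begin{proof}
The first assertion holds because $\cE$ is closed under taking homogeneous components. For the same reason $\cB_0$ is the image of $\cE_0$. Every element of $\cE_0$ is invertible or topologically nilpotent. So every element of $\cB_0$ is invertible or nilpotent.
\end{proof}

Next we show that the factors of a Jacobian algebra are Jacobian.

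\begin{lem}\label{lem:factors}
Suppose that $I$ splits along a partition of the arrows, and let $U\in S(I)$. Then $\rho_i(U)\in S(I_i)$ for all $i$. Moreover, $(\partial U)=I$ if and only if, for all $i$, the Jacobian ideal of $\rho_i(U)$ in $F_i$ is $I_i$.
\end{lem}

\begin{proof}
The retractions $\rho_i$ identify $R$ with $\bigoplus_iI_i/I_i^+$. Fix $i$. For an arrow $a\in V_i$ we have $\rho_i(\partial_aU)=\partial_a\rho_i(U)$, which gives the first assertion. For the second, it is enough to prove that
\[ u_a:=\rho_i(\partial_aU)\in I_i \]
belongs to $I_i^+$ whenever the arrow $a$ lies in $V'=\bigoplus_{j\neq i}V_j$.

Call a path or a cycle \emph{linear} if it contains exactly one arrow of $V'$. The linear part of $U$ is $\sum_{a\in V'}a\,u_a$. Write $du_a=\sum_{c\in V_i}D_{ac}*dc$. For an arrow $c\in V_i$, the linear part of $\partial_cU$ is then $\sum_{a\in V'}\sigma(D_{ac})*a$.

On the other hand, the ideals $I_j$ with $j\neq i$ only involve paths with at least two arrows of $V'$. So the linear part of any element of $I$ vanishes in $(F_i/I_i)\hot_lV'\hot_l(F_i/I_i)$. We conclude that every $D_{ac}$ vanishes in $(F_i/I_i)^e$. Lemma \ref{lem:conormal}, applied to $I_i\subset F_i$, now gives $u_a\in I_i^+$.
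\end{proof}

\subsection{Gradings}

We can now prove our first main result.

\begin{thm}\label{thm:grading}
Let $\bK$ be any field, let $\Gamma$ be an abelian group, and let $\Lambda=J(Q,W)$ carry a $\Gamma$-grading. There exist a graded presentation $\Lambda=F/I$, a partition of the arrows into $r$ sets, and homogeneous potentials $W_1,\dots,W_r$ supported on these sets, such that
\[ I=\big(\partial(W_1+\dots+W_r)\big). \]
If $\Lambda$ is not a free product, we can take $r=1$.
\end{thm}

\begin{proof}
Choose a presentation as in Corollary \ref{cor:factors}. By Lemma \ref{lem:factors}, each $I_i$ is the Jacobian ideal of $\rho_i(W)$. It is therefore enough to treat the case where $I$ is indecomposable, and we may assume $I\neq0$. We show that one of the homogeneous components $W_\gamma$ of $W$ has Jacobian ideal $I$.

The element $\partial_aW_\gamma$ is the component of $\partial_aW$ of degree $\gamma-\deg a$. Hence $W_\gamma\in S(I)$. Grade $R^{Q_1}$ by giving degree $\gamma$ to the tuples whose entry at $a$ has degree $\gamma-\deg a$. Then $\phi_\gamma:=\phi_{W_\gamma}$ has degree $\gamma$, and $\phi_W=\sum_\gamma\phi_\gamma$ is a finite sum.

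By Lemma \ref{lem:hessian}, the $\cB$-module $\Phi=\cB\phi_W$ contains every $\phi_\gamma$, so it is a graded module. Since the entries of $\phi_W$ span $R$, there is a well-defined $\cB$-linear map
\[ s\colon\Phi\to\cB,\qquad s(g\phi_W)=g. \]
Its homogeneous components $s_\delta$ are also $\cB$-linear. Taking the part of degree $0$ in $s(\phi_W)=1$, we obtain
\[ \sum_\gamma s_{-\gamma}(\phi_\gamma)=1. \]
The summands lie in $\cB_0$, which is local by Lemma \ref{lem:local}. So one of them is invertible. But
\[ s_{-\gamma}(\phi_\gamma)=g_{W_\gamma}\,s_{-\gamma}(\phi_W), \]
and hence the corresponding $g_{W_\gamma}$ is invertible too. By Lemma \ref{lem:hessian}, this means that $(\partial W_\gamma)=I$.
\end{proof}

\begin{remark}
Suppose that the characteristic is not $2$ or $3$. The algebra $\bK\langle\langle x,y\rangle\rangle/(x^2,y^3)$ is the Jacobian algebra of $x^3+y^4$. It is graded by length, and its minimal relations have different degrees. So no potential which is homogeneous for this grading can define it.
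\end{remark}

\subsection{Group actions}

In this subsection $\bK$ is algebraically closed, and we use Section 2 with $\Gamma=0$. The potentials of a given algebra then have a very simple description.

\begin{prop}\label{prop:hyperplanes}
Let $I$ be a Jacobian ideal. There is a surjective linear map
\[ \chi=(\chi_1,\dots,\chi_r)\colon S(I)\to\bK^r \]
such that $(\partial U)=I$ if and only if $\chi_i(U)\neq0$ for all $i$. If $F/I$ is not a free product, then $r\leq1$.
\end{prop}

\begin{proof}
Suppose first that $I$ is non-zero and indecomposable. Then $\cB$ is a finite-dimensional local algebra, and its residue field is $\bK$. Let $\chi(U)$ be the residue class of $g_U$. We have $\chi(W)=1$, and Lemma \ref{lem:hessian} gives the assertion.

In general, by \eqref{eq:chain} and Corollary \ref{cor:factors} we may assume that $I$ splits into indecomposable ideals. These are Jacobian by Lemma \ref{lem:factors}. Let $I_1,\dots,I_r$ be the non-zero ones, and let $\chi_i(U)$ be the value at $\rho_i(U)$ of the linear form just attached to $I_i$. The criterion follows from Lemma \ref{lem:factors}. Finally, $\rho_j(W)\in S(I)$ and $\chi_i(\rho_j(W))=\delta_{ij}$, so $\chi$ is surjective.
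\end{proof}

By an \emph{action} of a linear algebraic group $G$ on $\Lambda$ we mean an action by $\bK$-algebra automorphisms which preserves $l$ and is rational on each $\Lambda/\fm^n$. The vertices may be permuted. Recall that tori and finite groups of order invertible in $\bK$ are linearly reductive, as are all reductive groups in characteristic zero.

\begin{thm}\label{thm:action}
Let a linearly reductive group $G$ act on $\Lambda=J(Q,W)$. There exist an equivariant presentation $\Lambda=F/I$, with $G$ acting linearly on $V$, and potentials $U_1,\dots,U_r$ such that $G$ permutes the lines $\bK U_i$ and
\[ I=\big(\partial(U_1+\dots+U_r)\big). \]
If $\Lambda$ is not a free product, then $I$ is the Jacobian ideal of a semi-invariant potential.
\end{thm}

\begin{proof}
Identify $V$ with the image of $\fm$ in $\Lambda/\fm^2$. The group $G$ acts by conjugation on the $l$-bimodule maps from $V$ to the image of $\fm$ in $\Lambda/\fm^n$. By linear reductivity, we can lift $\id_V$ to an equivariant map for $n=3,4,\dots$ in turn. In the limit we get an equivariant presentation.

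Formula \eqref{eq:chain} also holds for automorphisms permuting the vertices, since it does not depend on the labelling of the quiver. So $G$ preserves $S(I)$, and it preserves the set of $U\in S(I)$ with $(\partial U)\neq I$. By Proposition \ref{prop:hyperplanes} this set is the union of the hyperplanes $\ker\chi_i$. As $\bK$ is infinite, $G$ permutes these hyperplanes. It therefore acts on $S(I)/\ker\chi=\bK^r$, and it permutes the coordinate axes.

The space $S(I)$ is an inverse limit of finite-dimensional representations, and $\ker\chi$ is open. Using linear reductivity again, we find an equivariant section of $\chi$. Let $U_1,\dots,U_r$ be the images of the standard basis. Then $\chi(\sum U_i)=(1,\dots,1)$, so $\sum U_i$ has Jacobian ideal $I$. The last assertion is the case $r\leq1$.
\end{proof}

\begin{remark}
When $r=1$, the group acts on the line $S(I)/\ker\chi$ by a character, which plays the role of the homological determinant of \cite{MS}. The proof shows that $I$ is the Jacobian ideal of an invariant potential if and only if this character is trivial.
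\end{remark}

\section{Euler derivations and right equivalence}

In the rest of the paper $\bK$ is algebraically closed of characteristic zero. We show here that, for a positive grading, the potential found in Theorem \ref{thm:grading} is right equivalent to the original one.

Assume that the arrows have positive weights $w(a)$ and that $I$ is a homogeneous Jacobian ideal. Let $\fd$ be the Lie algebra of derivations of $F$ which preserve $I$. It is the product of its homogeneous parts $\fd_k$.

\begin{lem}\label{lem:euler}
Suppose that $(\partial W)=I$. Every $U\in S(I)$ is of the form $\theta(W)$ with $\theta\in\fd$. For each $j$, we can choose $\theta$ with $\theta(V)\subset\fm^j$ as soon as the order of $U$ is large enough.
\end{lem}

\begin{proof}
The homogeneous components $U_k$ of $U$ lie in $S(I)$ and have weight $k>0$. The Euler identity $kU_k=\sum_aw(a)\,a\,\partial_aU_k$ gives
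\[ U=\sum_aa\,u_a,\qquad u_a=\sum_k\frac{w(a)}{k}\,\partial_aU_k\in I. \]
Write $u_a=\sum_bC_{ab}*\partial_bW$. After rotating the cycles we get $U=\theta(W)$, where $\theta(b)=\sum_a\sigma(C_{ab})*a$. By \eqref{eq:infchain} we have $\theta(\partial_aW)\equiv\partial_aU\equiv0$ modulo $I$. Thus $\theta\in\fd$.

The sums $\sum_bC_b*\partial_bW$ whose coefficients have order at least $j-1$ form a closed subspace of finite codimension in $I$. This subspace is open, so it contains all the $u_a$ when the order of $U$ is large. This proves the last assertion.
\end{proof}

The next statement is of Mather--Yau type. In the finite-dimensional case it follows from \cite{HZ2}. We use the open orbit argument of \cite{MY}, and then remove the remaining terms by successive exponentials, as in the formality criteria of \cite{Ka} and \cite[Section 2]{MR}.

\begin{prop}\label{prop:equiv}
Two potentials $W$ and $W'$ with the same positively graded Jacobian ideal $I$ are right equivalent.
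\end{prop}

\begin{proof}
Let $S_n$ be the finite-dimensional quotient of $S(I)$ by its elements of order at least $n$. By \eqref{eq:chain}, the automorphisms of $F$ preserving $I$ act on $S(I)$ and on $S_n$.

Those which also preserve the weights form a linear algebraic group $G_0$, because the weight spaces of $F$ are finite-dimensional. Its Lie algebra is $\fd_0$. If $k\neq0$, any $\theta\in\fd_k$ is nilpotent on each $F/\fm^j$, so it defines a one-parameter group $\exp(t\theta)$ preserving $I$.

Let $H\subset\GL(S_n)$ be generated by the images of these one-parameter groups and of the identity component of $G_0$. A subgroup generated by closed connected subgroups is closed and connected \cite[Proposition 2.2]{Borel}. The Lie algebra of $H$ contains the image of $\fd$. By Lemma \ref{lem:euler}, the orbits of $W$ and $W'$ in $S_n$ are both open, so they coincide. We can thus assume that
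\[ W=W'+U, \]
where $U\in S(I)$ has order as large as we like.

Lemma \ref{lem:euler} now gives $U=\theta(W')$ with $\theta\in\fd$ and $\theta(V)\subset\fm^2$. Then
\[ e^{-\theta}(W)=W'+U_1,\qquad U_1=\sum_{m\geq1}(-1)^m\Big(\frac1{m!}-\frac1{(m+1)!}\Big)\theta^m(U). \]
The potential $U_1$ belongs to $S(I)$ since $e^{-\theta}$ preserves $I$, and its order is larger than that of $U$. We repeat this step. By the second part of Lemma \ref{lem:euler}, the successive derivations can be chosen to tend to zero. The product of their exponentials then converges, and it takes $W$ to $W'$.
\end{proof}

\begin{defi}
A potential is \emph{weighted homogeneous} if it is homogeneous for some positive rational weights on the arrows. An \emph{Euler derivation} of $\Lambda$ is a derivation whose eigenvalues on $\fm/\fm^2$ are positive rational numbers.
\end{defi}

\begin{thm}\label{thm:saito}
Let $W$ be a potential on a finite quiver. The following are equivalent:
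\begin{enumerate}
\item $W$ is right equivalent to a weighted homogeneous potential;
\item $J(Q,W)$ has a positive grading;
\item $J(Q,W)$ has an Euler derivation.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. The generalized eigenspaces of an Euler derivation on the algebras $\Lambda/\fm^n$ form a positive grading, so $(3)$ implies $(2)$.

Assume $(2)$. By Theorem \ref{thm:grading}, in a suitable graded presentation $W$ has the same Jacobian ideal as a sum $W'=\sum W_i$ of homogeneous potentials in disjoint sets of arrows. By Proposition \ref{prop:equiv}, $W$ is right equivalent to $W'$. Each non-zero $W_i$ has some weight $k_i>0$. Divide the weights of the arrows in the $i$-th set by $k_i$. For the new weights, $W'$ is homogeneous of weight $1$.
\end{proof}

\begin{remark}
Lemma \ref{lem:euler} with $U=W$ shows that condition $(2)$ implies the vanishing of the class of $W$ in $HH_0(J(Q,W))$. For finite-dimensional algebras with one vertex, Theorem \ref{thm:saito} is therefore also a consequence of \cite{HZ1}.
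\end{remark}

\section{Examples}

We end by spelling out our results for three familiar kinds of grading.

\subsection{Path length and formality}

For the grading by length we obtain the following extension of the homogeneity statement in \cite{Bo}, with no Calabi--Yau hypothesis.

\begin{cor}\label{cor:length}
Suppose that $\Lambda=J(Q,W)$ has a presentation which is homogeneous for path length. Then $W$ is right equivalent to a sum of potentials in disjoint sets of arrows, each made of cycles of a single length. If $\Lambda$ is not a free product, all its minimal relations have the same length.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:grading} and Proposition \ref{prop:equiv}.
\end{proof}

Let $A_W$ be the minimal augmented $A_\infty$-algebra over $l$ whose dual bar construction is the complete Ginzburg dg algebra of $(Q,W)$ (see \cite{Gi} and \cite{VdB}). The zeroth cohomology of this dg algebra is $J(Q,W)$. The higher products of $A_W$ are given by the cycles of $W$ of length at least $4$.

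\begin{cor}\label{cor:formal}
The following are equivalent:
\begin{enumerate}
\item $A_W$ is formal as an augmented $A_\infty$-algebra;
\item $J(Q,W)$ has a presentation by homogeneous quadratic relations;
\item $W$ is right equivalent to its cubic part $W_3$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition $(1)$ means that $A_W$ and $A_{W_3}$ are isomorphic, that is, that the Ginzburg algebras of $W$ and $W_3$ are isomorphic. Taking $H^0$ gives $(2)$. Right equivalent potentials have isomorphic Ginzburg algebras \cite[Lemma 2.9]{KY}, so $(3)$ implies $(1)$.

Assume $(2)$, and pass to a quadratic presentation. This only changes $W_3$ by a linear substitution. The quadratic elements of $I$ are spanned by the $\partial_aW_3$, so $(\partial W_3)=I$. Now $(3)$ follows from Proposition \ref{prop:equiv}.
\end{proof}

For polystable sheaves on surfaces, the equivalence between quadraticity and formality is studied in \cite{BMM} and \cite{Ma}. Corollary \ref{cor:formal} is a noncommutative counterpart in Calabi--Yau dimension three.

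\subsection{Monomial algebras}

An algebra is \emph{monomial} if it has a presentation whose kernel is generated by paths. The next corollary is a noncommutative form of the theorem of Epure and Schulze \cite{ES}. Finite-dimensional monomial algebras were examined by homological methods in \cite{GE}.

\begin{cor}
The algebra $J(Q,W)$ is monomial if and only if $W$ is right equivalent to a potential $c_1^{m_1}+\dots+c_r^{m_r}$, where the $c_i$ are cycles and no arrow occurs more than once in $c_1,\dots,c_r$.
\end{cor}

\begin{proof}
Each cyclic derivative of such a potential is a multiple of a path, which proves one direction.

Conversely, let $I$ be generated by paths. It is homogeneous for the $\bZ^{Q_1}$-grading which counts the occurrences of each arrow. Graded presentations only differ by rescaling and relabelling the arrows, so $I$ is still monomial in the presentation given by Theorem \ref{thm:grading}. Consider a non-zero $W_i$, of degree $\gamma$, and an arrow $a$ which occurs in it. All cycles of $W_i$ have the same length and contain $a$.

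The part of $I_i$ of degree $\gamma-\deg a$ is spanned by $\partial_aW_i$. It is also spanned by paths, so $\partial_aW_i$ is a multiple of a single path. In characteristic zero, every rotation of a cycle of $W_i$ beginning with $a$ contributes to $\partial_aW_i$ with a non-zero coefficient. Hence $W_i$ is a multiple of one cycle, and all its rotations beginning with $a$ coincide. This holds for every such $a$, so the cycle is a power of a cycle without repeated arrows. The coefficient does not affect the Jacobian ideal, and we conclude by Proposition \ref{prop:equiv} applied to the length grading.
\end{proof}

\subsection{Cuts}

A \emph{cut} of a potential is a set of arrows which meets each of its cycles exactly once \cite{HI}. Cuts can be recognized on the algebra alone.

\begin{cor}
Let $\Lambda$ be a Jacobian algebra which is not a free product. Suppose that it has a $\bZ$-grading with arrows in degrees $0$ and $1$, and that $R$ is non-zero in both degrees $0$ and $1$. Then $\Lambda$ is the Jacobian algebra of a potential for which the arrows of degree $1$ form a cut.
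\end{cor}

\begin{proof}
By Theorem \ref{thm:grading}, $\Lambda$ is defined by a homogeneous potential of some degree $k$. Then $R$ is concentrated in degrees $k-1$ and $k$, which forces $k=1$.
\end{proof}

\end{document}
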